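\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PRLsection}[1]{\emph{#1.---}}

\begin{document}

\title{Bare Quantum Null Energy Condition in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bare quantum null energy condition (QNEC) bounds the unrenormalized null energy of a quantum field theory by a second derivative of its unrenormalized entropy. On general curved backgrounds it has been analyzed only in spacetime dimension $d\le 5$. We show that, once smeared over the null hypersurface, it holds for leading-order holographic theories in every $d\ge 3$. The result includes the finite terms and allows arbitrary backgrounds, arbitrary congruences, and position-dependent sources. For $d\ge 7$ the smearing must extend along the generators. For general field theories, with Wall's entropy assigned to local terms, we compute the leading divergence in every dimension. It is a sum of squares with coefficients read off from the flat-space stress-tensor two-point function. This gives the sign conditions that a regulator must obey and determines when the smeared QNEC is scheme independent.
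\end{abstract}

\maketitle

\PRLsection{Introduction}
The quantum null energy condition (QNEC) was extracted by Bousso, Fisher, Leichenauer, and Wall \cite{BFLW} from their quantum focusing conjecture (QFC) as a statement about quantum field theory (QFT) alone. It reads
\begin{equation}
\label{QNEC}
Q:=T_{kk}-\frac{1}{2\pi}S''\ge 0 .
\end{equation}
Here $k=\partial_v$ is an affine generator of a null hypersurface $N$, and $S$ is the entropy on one side of a cut $v=V(y)$ with induced metric $h_{\alpha\beta}$. On cuts of constant $v$ we set $S'=h^{-1/2}\,\delta S/\delta V(y)$ and $S''=\partial_vS'$. The normalization of $k$ may vary between generators, and $k$ may vanish away from the region of interest, so localized deformations are included. In flat space there are proofs for free \cite{BFKLW}, holographic \cite{KL}, and interacting \cite{BFKW} theories. There are also rigorous proofs in the algebraic setting appropriate to Killing horizons \cite{CF,HL,Faulkner}.

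Much less is known for general $N$, where the ultraviolet (UV) divergences of the two terms need not cancel. For $d\le5$, Refs.~\cite{FKM,Akers} found conditions under which they do cancel and then proved \eqref{QNEC} holographically. For $d\ge6$, cancellation can fail even on weakly isolated horizons \cite{FKM}. Fu and Marolf \cite{FM} proposed instead to keep the divergences and to impose \eqref{QNEC} on bare quantities. Taking all nonmetric sources to be constant, they showed that the divergences have the right sign for $d\le4$. For $d=5$ they found pointwise violations, but proved a smeared inequality for holographic theories. They asked what property of a general regulator would give the same result, and what happens for more general sources.

Their method treats the divergent terms one at a time and stops at four derivatives. Later work has addressed the smeared QFC in quadratic gravity \cite{Kanai} and the brane-world QFC at points of vanishing quantum expansion \cite{rQFC}, and has shown that the unrestricted QFC fails at finite cutoff \cite{SMT}. To our knowledge, the bare QNEC has remained open for all $d\ge6$.

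Here we treat all $d\ge3$ together. Fix the background, the state, $N$, and $k$. Let $w\ge0$ be a smooth function on $N$, compactly supported where $k\ne0$, and let $U$ be the open set on which $w>0$. In the spirit of Refs.~\cite{Leich,FM}, we define $Q[w]=\int dv\,d^{d-2}y\sqrt h\,wQ$ from bare quantities at cutoff $\Lambda$ and ask whether
\begin{equation}
\label{claim}
\lim_{\Lambda\to\infty}Q[w]\in[0,+\infty].
\end{equation}
We first compute the leading divergence of $Q$ in a general QFT and find the signs required of the regulator. For $d\ge6$ this part uses one assumption, stated below, about the entropy of local terms. Our main result does not use that assumption. It is that \eqref{claim} holds, finite terms included, for leading-order holographic theories with a Fefferman-Graham regulator in every $d\ge3$. Finally, we show that smearing over a single cut would not suffice for $d\ge7$.

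\PRLsection{The divergent terms}
As in Ref.~\cite{FM}, consider a unitary QFT with a UV fixed point and constant nonmetric sources, whose divergences are built from the metric and scalar operators. We take them to be parity even. The purely geometric divergences of the effective action are then
\begin{equation}
\label{Wdiv}
W_{\rm div}=\int d^dx\sqrt{-g}\sum_{0\le n\le d/2}L_n ,
\end{equation}
where $L_n$ is a curvature invariant with $2n$ derivatives. Its coefficients are of order $\Lambda^{d-2n}$, or of order $\ln\Lambda$ if $2n=d$. There may also be terms in which a $2n$-derivative invariant multiplies a scalar operator ${\cal O}$ of dimension $\Delta>(d-2)/2$. Up to logarithms, these scale as $\Lambda^{d-\Delta-2n}$. Our sign convention is $\sqrt{-g}\,T^{ab}=2\,\delta W/\delta g_{ab}$.

At second order about flat space there is only one spin-2 and one spin-0 structure. Up to total derivatives we may therefore write $L_1=a_1R$ and, for $n\ge2$,
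\begin{equation}
\label{Ln}
L_n=a_n\,G^{ab}\Box^{n-2}P_{ab}+b_n\,R\,\Box^{n-2}R+\cdots .
\end{equation}
Here $G_{ab}$ is the Einstein tensor and $P_{ab}=R_{ab}-Rg_{ab}/[2(d-1)]$. The omitted terms, which include the Gauss-Bonnet term, have integrals that are at least cubic in a perturbation of flat space. Their number grows rapidly with $n$, but we will see that they never affect the leading divergence.

Near $N=\{r=0\}$ we use Gaussian null coordinates,
\begin{equation}
\label{GNC}
ds^2=2dv\,dr+r^2F dv^2+2r\omega_\alpha dv\,dy^\alpha+h_{\alpha\beta}dy^\alpha dy^\beta .
\end{equation}
An overdot denotes $\partial_v$, $D_\alpha$ is the covariant derivative on a cut, and $K_{\alpha\beta}=\frac12\dot h_{\alpha\beta}$ has trace $\theta$. Local quantities on $N$ are polynomials, contracted with $h^{\alpha\beta}$, in the blocks $D^j\partial_v^p\partial_r^q\psi$ with $\psi=h_{\alpha\beta},\omega_\alpha,F$ \cite{Wall,HKR}. Such a block has boost weight $p-q$. Its dimension is $j+p+q$ plus $0$, $1$, or $2$ for the three choices of $\psi$. The intrinsic curvature of the cut and its $D$ derivatives are further blocks of weight zero, and derivatives of ${\cal O}$ are assigned weights in the same way as those of $\psi$.

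We assume that the entropy of local terms has the following property:
\begin{quote}
(W) The contribution of each local term to $Q$ is at least quadratic in blocks of positive weight.
\end{quote}
This holds for Wall's entropy \cite{Wall,BDDKPR,HKR,noteW}. Wall's entropy agrees with the replica entropy \cite{Dong,Camps} for Lagrangians algebraic in the curvature \cite{Wall}, which covers $d\le5$. For general Lagrangians the agreement is expected but, as far as we know, unproven.

The blocks of weight one without $D$ derivatives, labeled by their dimension, are $X_1=\dot h_{\alpha\beta}$ and
\begin{equation}
\label{Xn}
\begin{aligned}
X_{2j+2}&=\partial_v^{j+1}\partial_r^{j}\omega_\alpha,\\
X_{2j+3}&=\bigl(\partial_v^{j+2}\partial_r^{j+1}h_{\alpha\beta},\ \partial_v^{j+1}\partial_r^{j}F\bigr),
\end{aligned}
\end{equation}
for $j\ge0$. Define the \emph{order} $m$ of $U$ to be the least $n$ for which $X_n$ does not vanish identically on $U$, with $m=\infty$ if there is none. Every geometric block of positive weight is a derivative along $N$ of some $X_n$. Since $U$ is open, those that survive on $U$ have dimension at least $m$, with equality only for $X_m$ itself.

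Now $L_n$ contributes to $Q$ a polynomial of dimension $2n$. By (W), this vanishes on $U$ for $n<m$. For $n=m$ it is a quadratic form $Q_m$ in $X_m$, with no room for any further factor. Terms with $n>m$ grow more slowly with $\Lambda$.

The terms containing ${\cal O}$ are also subleading. They are linear in ${\cal O}$, so one of the two factors required by (W) is geometric and has dimension at least $m$. The other carries at least one derivative. Thus $2n\ge m+1$, and
\begin{equation}
d-\Delta-2n<d/2-m .
\end{equation}
This exponent is smaller than $d-2m$ if $m<d/2$, and it is negative otherwise.

\PRLsection{The leading divergence}
It remains to find $Q_m$. For $m=1$, the Raychaudhuri equation gives the known result \cite{FKM}
\begin{equation}
\label{Q1}
Q_1=2a_1K_{\alpha\beta}K^{\alpha\beta}.
\end{equation}
For $m\ge2$ we use the fact that $Q_m$ is the same quadratic form on every background. Take a small perturbation of flat space of the form \eqref{GNC}, independent of $y$ and compactly supported in $(v,r)$, with $X_n=0$ on $N$ for all $n<m$. For the action $W_m=\int\sqrt{-g}\,L_m$, the term $S''$ integrates to zero along a generator. We can find the integral of $T_{kk}$ as in canonical-energy arguments \cite{HW}, by integrating the identity $\partial_a(\sqrt{-g}\,T^a{}_v)=\frac12\sqrt{-g}\,T^{ab}\dot g_{ab}$ over $r>0$. This gives
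\begin{equation}
\label{flux}
\int dv\,Q_m=-\int_{r>0}dv\,dr\,\frac{\delta W_m}{\delta g_{ab}}\,\dot g_{ab}.
\end{equation}
At second order in the perturbation, the right-hand side involves only the quadratic action.

Let $B_\alpha=\partial_rg_{v\alpha}$ and let $i,j$ run over $v,r$. With $\Box=2\partial_v\partial_r$, the linearized Ricci tensor is
\begin{equation}
\label{Ricci}
\begin{gathered}
R_{\alpha\beta}=-\tfrac12\Box h_{\alpha\beta},\quad
R_{v\alpha}=-\tfrac12\dot B_\alpha,\quad
R_{r\alpha}=\tfrac12\partial_rB_\alpha,\\
R_{ij}=\tfrac12\eta_{ij}\,\partial_r^2g_{vv}-\partial_i\partial_j\ln\sqrt h .
\end{gathered}
\end{equation}
It follows that $P_{ij}=-\eta_{ij}P^\alpha{}_\alpha-\partial_i\partial_j\ln\sqrt h$. Using $G_{ab}=P_{ab}-g_{ab}P^c{}_c$ and dropping total derivatives, the quadratic Lagrangian becomes
\begin{equation}
\label{L2}
\begin{aligned}
&a_m\bigl[P^{\alpha\beta}\Box^{m-2}P_{\alpha\beta}+P^\alpha{}_\alpha\Box^{m-2}P^\beta{}_\beta\\
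&\qquad+\tfrac12B^\alpha\Box^{m-1}B_\alpha\bigr]+b_mR\,\Box^{m-2}R .
\end{aligned}
\end{equation}
The fields $(P_{\alpha\beta},R)$ are invertible linear combinations of $(\Box h_{\alpha\beta},\partial_r^2g_{vv})$.

In \eqref{flux} we may treat $P_{\alpha\beta}$, $R$, and $B_\alpha$ as the independent fields. The integrations by parts needed to do so leave no boundary terms, because $\dot h_{\alpha\beta}$, $g_{v\alpha}$, $g_{vv}$, and $\partial_rg_{vv}$ vanish on $N$. For compactly supported $f_1,f_2$ we have
\begin{equation}
\int_{r>0}\dot f_1\,\Box f_2=-2\int dv\,\dot f_1\dot f_2+\int_{r>0}(\Box\dot f_1)f_2 .
\end{equation}
Applying this $s$ times, and then integrating by parts once in $v$, shows that a term $\Phi\Box^s\Phi$ in \eqref{L2} contributes
\begin{equation}
\label{sum}
-2\int_{r>0}\dot\Phi\,\Box^s\Phi=2\sum_{p+q=s-1}\int dv\,(\Box^p\dot\Phi)(\Box^q\dot\Phi).
\end{equation}
Each summand is a product $X_nX_{2m-n}$, so only the one with $p=q$ can survive. It comes from $B_\alpha$ for even $m$, and from $P_{\alpha\beta}$ and $R$ for odd $m$. Since $X_m$ may be any fixed tensor times a function of $v$, the integral \eqref{flux} determines the quadratic form.

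To state the result on a general background, define $Y_\alpha=k^a\Box^jR_{a\alpha}$ for $m=2j+2$. For $m=2j+3$ define $Y_{\alpha\beta}=k^c\nabla_c\Box^jP_{\alpha\beta}$ and $Y=k^c\nabla_c\Box^jR$. These have weight one and dimension $m$. On $U$ they are therefore linear in $X_m$ and equal to their linearizations, and by \eqref{Ricci} they determine $X_m$. We obtain
\begin{equation}
\label{Qm}
Q_m=\begin{cases}
4a_mY_\alpha Y^\alpha, & m\text{ even},\\[3pt]
2a_m\bigl[Y_{\alpha\beta}Y^{\alpha\beta}+(Y^\alpha{}_\alpha)^2\bigr]+2b_mY^2, & m\text{ odd}.
\end{cases}
\end{equation}
This reproduces the Ricci-squared term in Eq.~(3.12) of Ref.~\cite{Akers}, though the Gauss-Bonnet term does not contribute \cite{noteGB}. It also reproduces the replica result $-2\dot R^2$ of Ref.~\cite{FKM} for the Lagrangian $(\nabla R)^2$, which has $b_3=-1$.

There are two consequences. First, no local term of dimension at most $d$ contributes to $Q$ when $m>d/2$, while $L_m$ can contribute when $m\le d/2$. So the QNEC is scheme independent throughout $U$ if and only if $m>d/2$.

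Second, \eqref{Qm} fixes the sign of the divergence. Let $\hat a_n$ and $\hat b_n$ be the coefficients of $\Lambda^{d-2n}$ in $a_n$ and $b_n$. For $n=d/2$ write $a_n=\hat a_n\ln\Lambda+O(1)$, and similarly for $b_n$. Suppose that
\begin{equation}
\label{signs}
\begin{aligned}
\hat a_n&>0\quad\text{for }1\le n<d/2,\\
\hat b_n&>0\quad\text{for odd $n$ with }3\le n<d/2 .
\end{aligned}
\end{equation}
Then $Q[w]\to+\infty$ whenever $m<d/2$. Conversely, if any one of these coefficients is negative, a metric with $m=n$ that excites only the corresponding square gives $Q[w]\to-\infty$.

The conditions \eqref{signs} have a physical source. Write the curvature-squared part of the regulated effective action at the fixed point as $G^{ab}A_2(\Box)P_{ab}+RA_0(\Box)R$. Suppose that the regulator preserves an unsubtracted spectral representation,
\begin{equation}
\label{KLrep}
A_\ell(\Box)=\int_0^\infty ds\,\frac{s^{d/2-2}\rho_\ell(s/\Lambda^2)}{s-\Box},\qquad\rho_\ell\ge0 .
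\end{equation}
Expanding in $\Box$ gives $\hat a_n=\int_0^\infty dx\,x^{d/2-n-1}\rho_2(x)$ for $2\le n<d/2$, and the same formula for $\hat b_n$ with $\rho_0$. A positive area law gives $\hat a_1>0$. Hence \eqref{signs} holds if neither density vanishes identically. For $d\le6$ only $\rho_2$ is needed. This answers the question of Ref.~\cite{FM} about $d=5$ regulators.

The logarithmic case $m=d/2$ needs no condition on the regulator. The coefficient of $\ln\Lambda^2$ is tied to that of the nonlocal term $-\ln(-\Box)$, and so to the continuum spectral densities. This gives $\hat a_{d/2}=2\rho_2(0)$ and $\hat b_{d/2}=2\rho_0(0)$, which are non-negative by unitarity. Thus, given \eqref{signs}, $Q[w]$ either stays finite or tends to $+\infty$, for every background and every $N$.

For example, take a minimally coupled scalar with proper-time cutoff $\Lambda^{-2}$. The integrated heat coefficient with $2n\ge4$ derivatives is, up to cubic terms, $(4\pi)^{-d/2}n!/(2n+1)!$ times the integral of $R^{ab}\Box^{n-2}R_{ab}+\frac12(n^2-n-1)R\Box^{n-2}R$ \cite{BGO}. Therefore
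\begin{equation}
\hat a_n=\frac{(4\pi)^{-d/2}\,n!}{(d-2n)(2n+1)!},\quad
\frac{\hat b_n}{\hat a_n}=\frac{n^2-n-1}{2}+\frac{d}{4(d-1)} .
\end{equation}
The first formula also holds for $n=1$, so \eqref{signs} is satisfied in every dimension.

\PRLsection{Holographic theories}
The above analysis does not control finite terms. Nor does it settle the holographic divergences for $d\ge7$, since the holographic regulator has $\hat b_3=0$. We now deal with both by a bulk argument that makes no use of (W).

Consider Einstein gravity with unit anti-de Sitter length, minimally coupled to scalars and gauge fields with positive kinetic terms. The bulk metric is $z^{-2}[dz^2+g_{ab}(z,x)dx^adx^b]$. The regulator keeps $z\ge\epsilon=1/\Lambda$ and identifies $g_{ab}(\epsilon,x)$ with the QFT metric. The bare $T_{ab}$ is the Brown-York tensor. The bare $S$ is $1/4G_N$ times the area of the extremal surface $\Gamma_v$ \cite{RT,HRT} anchored to the cut at $z=\epsilon$.

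As usual, the cutoff problem is understood order by order. One starts from the Fefferman-Graham expansions of the fields and of $\Gamma_v$ \cite{dHSS,GW}, and corrects their coefficients iteratively to impose the conditions at $z=\epsilon$. Each quantity becomes a series of terms $z^i\epsilon^j$, times polynomials in $\ln z$ and $\ln\epsilon$ with smooth coefficients. We call $i+j$ the \emph{degree} and write $f_{[p]}$ for the part of $f$ of degree $p$. We need only the following standard properties.

(a) Finitely many terms lie below any given degree, and the series may be differentiated term by term.

(b) All terms have $j\ge0$. Those with $j=0$ contain no $\ln\epsilon$ and form the expansion of the solution without a cutoff.

(c) The difference $g_{ab}(z,x)-g_{ab}(\epsilon,x)$ has positive degree. The displacement of $\Gamma_v$ from the cut is $(z^2-\epsilon^2)H^a/[2(d-2)]$ plus terms of higher degree, where $H^a$ is the mean curvature vector of the cut and $k_aH^a=-\theta$.

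Any matter sources compatible with (a)--(c) are allowed, including position-dependent relevant and exactly marginal ones. As in Ref.~\cite{KL}, we also use entanglement wedge nesting, which follows from the bulk null energy condition \cite{maximin}. We apply it only to the solution without a cutoff.

We first derive an exact formula for $Q$. Centered dots and $\nabla$ now refer to the bulk metric. Let $\hat n=-z\partial_z$, and let $\nu$ be the outward unit vector tangent to $\Gamma_v$ and normal to its boundary. Define
\begin{equation}
\vartheta=\nu\cdot k,\qquad\bar\vartheta=\nu\cdot\partial_r,\qquad c=\nu\cdot\hat n .
\end{equation}
Then $\nu=c\hat n+\epsilon^2(\vartheta\partial_r+\bar\vartheta\partial_v)$, and hence
\begin{equation}
\label{c}
c^2=1-2\epsilon^2\vartheta\bar\vartheta .
\end{equation}
Since $k$ is geodesic within the cutoff surface, $\nabla_kk=-{\cal K}\hat n$ with ${\cal K}=k\cdot\nabla_k\hat n$. The Brown-York tensor gives $8\pi G_N\epsilon^{d-2}T_{kk}=-{\cal K}$, and the first variation of area gives $4G_N\epsilon^{d-2}S'=\vartheta$. So
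\begin{equation}
\label{q}
q:=8\pi G_N\epsilon^{d-2}Q=-{\cal K}-\dot\vartheta .
\end{equation}

Let $\xi$ be the deviation vector of the family $\Gamma_v$, equal to $k$ at $z=\epsilon$. Let $\xi_\perp$ be its part normal to $\Gamma_v$, and set $u=\frac12\xi_\perp\cdot\xi_\perp$. At the cutoff $\xi_\perp=k-\vartheta\nu$, so
\begin{equation}
\label{bc}
u|_{z=\epsilon}=-\tfrac12\vartheta^2 .
\end{equation}
Now $\dot\vartheta=-c{\cal K}+k\cdot\nabla_k\nu$. Because $\nu$ is a unit vector and $[\xi,\nu]$ is tangent to $\Gamma_v$,
\begin{equation}
k\cdot\nabla_k\nu=\xi_\perp\cdot\nabla_\nu\xi=\partial_\nu u+\vartheta\,\xi_\perp\cdot\nabla_\nu\nu .
\end{equation}
Let $e_\alpha$ be a bulk-orthonormal frame on the cut and let $\kappa=\sum_\alpha e_\alpha\cdot\nabla_{e_\alpha}\nu$. Extremality of $\Gamma_v$ gives
\begin{equation}
\label{ext}
\xi_\perp\cdot\nabla_\nu\nu=-(k-\vartheta\nu)\cdot\sum_\alpha\nabla_{e_\alpha}e_\alpha=\theta-\kappa\vartheta .
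\end{equation}
Eliminating ${\cal K}$ with \eqref{q}, we find
\begin{equation}
\label{exact}
c\,q=-\partial_\nu u+\vartheta(\kappa\vartheta-\theta)+(1-c)\dot\vartheta .
\end{equation}

Next, $u$ obeys the deviation equation for extremal surfaces \cite{AMS,EF}. This equation was applied to brane-anchored surfaces in Refs.~\cite{rQFC,SMT}, the second of which also uses the boundary value $k-\vartheta\nu$. See also Ref.~\cite{KKL} for the role of bulk null energy in the QNEC. Write $\xi_\perp=\bar k+u\bar l$, where $\bar k$ and $\bar l$ are null normals to $\Gamma_v$ with $\bar k\cdot\bar l=1$, and $\bar k=k$ at degree zero. The expansion along $\bar k$ stays zero under the deformation, which requires
\begin{equation}
\label{Jacobi}
\begin{gathered}
-({\cal D}-\chi)^2u+\bigl(\tfrac12{\cal R}+\bar G_{\bar k\bar l}\bigr)u=J,\\
J:=\bar\sigma_{IJ}\bar\sigma^{IJ}+\bar R_{\bar k\bar k}.
\end{gathered}
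\end{equation}
Here ${\cal D}$ and ${\cal R}$ are the connection and scalar curvature of $\Gamma_v$, $\chi_I=\bar l\cdot\nabla_I\bar k$, and $\bar\sigma_{IJ}$ is the shear of $\bar k$. The bulk Einstein and Ricci tensors are $\bar G$ and $\bar R$. For our matter content, $J$ is a sum of squares.

By (c), up to terms of higher degree the metric on $\Gamma_v$ is $z^{-2}(dz^2+h_{\alpha\beta}dy^\alpha dy^\beta)$, and $\chi=-dz/z$. To the same accuracy ${\cal R}=-(d-1)(d-2)$ and $\bar G_{\bar k\bar l}=d(d-1)/2$. In terms of $\beta=z^2u$, Eq.~\eqref{Jacobi} becomes
\begin{equation}
\label{radial}
-z^{d-1}\partial_z\bigl(z^{1-d}\partial_z\beta\bigr)+{\cal E}\beta=J .
\end{equation}
The first term lowers degrees by two. The remainder ${\cal E}$ is a linear differential operator in $(z,y)$ that lowers them by strictly less than two.

Let $\mu$ be the lowest degree at which $J$ or $\vartheta^2$ fails to vanish identically over $U$, or let $\mu=d-2$ if that is smaller. Since no lower terms are present, $J_{[\mu]}$ and $(\vartheta^2)_{[\mu]}$ are themselves sums of squares. They are thus non-negative for all $z,\epsilon>0$.

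We claim that, over $U$, $\beta$ has no terms of degree below $\mu+2$. Suppose its lowest degree were $p<\mu+2\le d$. By \eqref{radial}, $z^{1-d}\partial_z\beta_{[p]}$ is independent of $z$. By (b), this finite sum contains only powers $z^{i-d}$ with $i\le p<d$, so it tends to zero at large $z$ and must vanish. Then $\beta_{[p]}$ is independent of $z$, and \eqref{bc} forces it to vanish, a contradiction.

We can now read off the terms of \eqref{exact} through degree $\mu$. Property (c) gives $\nu=-z\partial_z$, $c=1$, and $\kappa=d-2$ at leading degree. With \eqref{bc}, the first term is therefore $\epsilon^{-1}\partial_z\beta_{[\mu+2]}+(\vartheta^2)_{[\mu]}$. Property (c) also gives $\theta=(d-2)\vartheta_{[0]}$, so $\theta$ vanishes on $U$ if $\mu>0$. The second term is thus $(d-2)(\vartheta^2)_{[\mu]}$ if $\mu\ne0$, and zero if $\mu=0$. Finally, because $U$ is open in $N$, both $\vartheta$ and $\dot\vartheta$ have degree at least $\mu/2$. By \eqref{c}, the last term has degree at least $\mu+2$ and drops out.

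Integrating the degree-$\mu$ part of \eqref{radial} from $\epsilon$ to any fixed $Z>0$ then yields
\begin{equation}
\label{master}
\begin{aligned}
8\pi G_NQ={}&\int_\epsilon^Z\frac{J_{[\mu]}}{z^{d-1}}\,dz+\gamma\,\frac{(\vartheta^2)_{[\mu]}}{\epsilon^{d-2}}\\
&+\frac{\partial_z\beta_{[\mu+2]}}{z^{d-1}}\bigg|_{z=Z}+o(\epsilon^{\mu+2-d}),
\end{aligned}
\end{equation}
where $\gamma=1$ if $\mu=0$ and $\gamma=d-1$ otherwise. The displayed terms involve only finite sums of powers and logarithms, and their total does not depend on $Z$. There are two cases.

If $\mu<d-2$, we send $Z\to\infty$. By (b), the integral converges and the third term vanishes. After smearing, the first two terms equal $\epsilon^{\mu+2-d}$ times a non-negative polynomial in $\ln\epsilon$. This polynomial is not identically zero, by the definition of $\mu$. Hence $Q[w]\to+\infty$.

If $\mu=d-2$, the first two terms are still non-negative. By (b), the third tends as $\epsilon\to0$ to its value in the solution without a cutoff. In that solution, the claim above shows that the smeared $\beta$ equals $z^d\Pi(\ln z)+o(z^d)$ for some polynomial $\Pi$. Entanglement wedge nesting says that $\xi_\perp$ is not timelike there, so $\beta\ge0$. Thus $\Pi$ either vanishes or is positive at small $z$. The smeared third term tends to $d\,\Pi(\ln Z)+\Pi'(\ln Z)$, which is non-negative once $Z$ is chosen small enough. So $\liminf Q[w]\ge0$.

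The limit exists because $Q[w]$ is a series in powers of $\epsilon$ and $\ln\epsilon$. This establishes \eqref{claim} for all $d\ge3$. The second case also works point by point, and the first does so on a nonempty open subset of $U$. Since $U$ is arbitrary, the unsmeared inequality holds in the limit on an open dense subset of the region where $k\neq0$.

We also obtain a finite QNEC. Suppose that the bulk is vacuum near the boundary and that $m>d/2$. State dependence enters $\bar\sigma^I{}_J$ and $\vartheta$ only at degree $d-2$. Their terms of degree $p\le(d-2)/2$ are therefore local, with weight one and dimension $p+1<m$, and so vanish on $U$. The first two terms of \eqref{master} are then absent, and $Q$ has a finite non-negative limit at every point of $U$. This extends the holographic QNEC of Refs.~\cite{FKM,Akers} to every scheme-independent open region in every dimension.

As a check, we compare \eqref{master} with \eqref{Qm} for a vacuum bulk, where $g_{ab}(z)=g_{ab}-(z^2-\epsilon^2)P_{ab}/(d-2)+\cdots$. For $m=2$ the leading shear is $\bar\sigma^z{}_\alpha=zY_\alpha/(d-2)$. For $m=3$ with $Y^\alpha{}_\alpha=0$ it is $\bar\sigma^\alpha{}_\beta=-(z^2-\epsilon^2)Y^\alpha{}_\beta/[2(d-2)]$. For $d>2m$ the two formulas agree if $\hat b_3=0$ and
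\begin{equation}
\label{check}
16\pi G_N\hat a_2=\frac1{(d-2)^2(d-4)},\quad
\hat a_3=\frac{2\hat a_2}{(d-2)(d-6)} .
\end{equation}
These are the known holographic divergences \cite{KLS}.

\PRLsection{Smearing over one cut}
In deriving \eqref{master}, the extent of $U$ along the generators was used only to discard $(1-c)\dot\vartheta$. If $U$ is replaced by an open subset of a single cut, we know only that this term has degree at least $\mu/2+2$. That is enough when $\mu<4$, so one cut suffices for $d\le5$.

Consider then $\mu=4$ with a vacuum bulk, and write $\vartheta_{[2]}=t\epsilon^2$. The component $\bar\sigma^z{}_z$ vanishes at $z=0$, and its low-degree terms are even in $z$ and $\epsilon$. Its degree-two part is thus a multiple of $z^2$. Equation~\eqref{ext} fixes its value at the cutoff and gives
\begin{equation}
\label{szz}
(\bar\sigma^z{}_z)_{[2]}=(d-2)\,t\,z^2 .
\end{equation}
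For $d=6$, the extra term in $Q$ is finite and proportional to $t$. By \eqref{szz} it is always accompanied by a positive logarithmic divergence, so one cut again suffices.

For $d\ge7$ there is a counterexample. Take
\begin{equation}
\label{example}
ds^2=2dv\,dr+\lambda\,v\,r^2dv^2+e^{2r+v^2}\delta_{\alpha\beta}dy^\alpha dy^\beta
\end{equation}
with constant $\lambda$. On the cut $v=r=0$ we have $K_{\alpha\beta}=0$, while $\dot\vartheta=\bar\vartheta=1$ at degree zero. The first two divergences of the holographic entropy are \cite{MPS,Chen}
\begin{equation}
4G_NS=\int\!\sqrt h\left[\frac{\epsilon^{2-d}}{d-2}-\frac{\epsilon^{4-d}\,(P^\alpha{}_\alpha+\frac12H^aH_a)}{(d-2)^2(d-4)}+\cdots\right].
\end{equation}
For \eqref{example} one finds $P^\alpha{}_\alpha+\frac12H^aH_a=-\lambda v(d-2)/(d-1)$ on $N$, so that $t=\lambda/[(d-1)(d-2)(d-4)]$.

The local terms of $\bar\sigma$ are traceless and respect the symmetry in $y$. Equation~\eqref{szz} therefore gives $J_{[4]}=(d-1)(d-2)t^2z^4$, with no terms of lower degree. By \eqref{c}, $(1-c)\dot\vartheta=t\epsilon^4$ at leading degree. Restoring this term in \eqref{master} gives
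\begin{equation}
8\pi G_NQ=\epsilon^{6-d}\left[\frac{2(d-1)(d-4)}{d-6}\,t^2+t+o(1)\right].
\end{equation}
For small negative $\lambda$, $Q$ tends to $-\infty$ everywhere on the cut. No transverse smearing can repair this.

\PRLsection{Summary and discussion}
We have shown that the smeared bare QNEC \eqref{claim} holds for leading-order holographic theories in every $d\ge3$. Its divergences are positive because they are controlled by the source $J$ in the bulk Raychaudhuri equation, and its finite part is controlled by entanglement wedge nesting. Position-dependent sources only add squares to $J$. This is consistent with the frame dependence noted in Ref.~\cite{FM}, since our QFT metric is induced from the bulk Einstein frame.

For a general QFT obeying (W), the leading divergence is given by \eqref{Q1} and \eqref{Qm}. Table~\ref{tab:1} lists the resulting conditions. In particular, $d=6$ requires nothing of the regulator beyond what is needed for $d=5$. No such conditions arise in the effective-field-theory second law of Ref.~\cite{HKR}, because there the equations of motion relate the higher $X_n$ to $K_{\alpha\beta}$. On an arbitrary background they are independent.

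\begin{table}[h]
\caption{Conditions for a general QFT, beyond a positive area law. The second column lists the coefficients whose positivity makes any divergence of $Q[w]$ positive. The third lists the quantities whose vanishing on $U$ is equivalent to scheme independence.}
\label{tab:1}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$d$ & {\bf Positive} & {\bf Vanishing}\\
\hline
$3$ & None & $K_{\alpha\beta}$\\
$4$ & None & $K_{\alpha\beta}$, $R_{k\alpha}$\\
$5$ & $\hat a_2$ & $K_{\alpha\beta}$, $R_{k\alpha}$\\
$6$ & $\hat a_2$ & $K_{\alpha\beta}$, $R_{k\alpha}$, $\nabla_kR_{\alpha\beta}$, $\nabla_kR$\\
$7$ & $\hat a_2$, $\hat a_3$, $\hat b_3$ & $K_{\alpha\beta}$, $R_{k\alpha}$, $\nabla_kR_{\alpha\beta}$, $\nabla_kR$\\
Any & Eq.~\eqref{signs} & $X_n$ for $n\le d/2$\\
\hline
\end{tabular}
\end{table}

Several questions remain. Outside holography we have not determined the sign of $Q[w]$ when it stays finite, nor treated regulators for which a coefficient in \eqref{signs} vanishes. Our statements also concern the limit $\Lambda\to\infty$ at fixed metric, and so do not imply the QFC at finite cutoff. The violation found in Ref.~\cite{SMT} occurs where $k$ vanishes and is suppressed by $\epsilon^2$ relative to the finite terms. In our notation it comes from the negative boundary value \eqref{bc}. It would be interesting to know whether the algebraic proofs of Refs.~\cite{CF,HL,Faulkner} extend from Killing horizons to all null hypersurfaces of order $m>d/2$.

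\begin{thebibliography}{99}
\bibitem{noteW}
Integrating the off-shell identity (9) of Ref.~\cite{HKR} over a cut gives $2\pi\int\sqrt h\,T_{kk}=d^2S/dv^2$, up to terms at least quadratic in blocks of positive weight. That reference also shows that $S$ can be chosen independent of the normalization of $k$. Apply the identity to $f(y)k$. The rescaling maps each block to a polynomial of the same weight, so the remainder stays quadratic. Varying $f$ about $1$ then gives $2\pi T_{kk}=S''+\theta S'$ pointwise, up to quadratic terms. Since $\theta S'$ is itself quadratic, (W) follows.
\bibitem{noteGB}
References~\cite{Akers,FM} include a Gauss-Bonnet contribution proportional to $R_{k\alpha}R_k{}^\alpha$. It comes from a Weyl-tensor formula that was derived in Ref.~\cite{FKM2} for Ricci-flat backgrounds. Its absence can be checked directly. If $K_{\alpha\beta}=0$ on $U$, then $R_{k\alpha\beta\gamma}=R_{k\alpha k\beta}=0$ there, and every term of $T_{kk}\propto\delta^{rabcd}_{vefgh}R_{ab}{}^{ef}R_{cd}{}^{gh}$ contains one of these components. The entropy depends only on $h_{\alpha\beta}$, so $S''=0$ as well.
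\end{thebibliography}

\end{document}
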